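\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Gm}{G_{\max}}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal guarantees for multivariate rearrangement]{Optimal Guarantees for Improving Estimates of Multivariate Monotone Functions by Rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that an estimate of an increasing function of $d\ge2$ variables puts two regions of measure $\delta$ in the wrong order. Rearranging one coordinate at a time may then leave the error unchanged. We construct a rearrangement that reduces the error by an amount of order at least $\delta^{2-1/d}$, and show that no rearrangement can guarantee a smaller exponent. The construction needs no ordering of the coordinates and applies to every design density. For densities bounded by $M$, the optimal guarantee is $\delta\max\{\delta,(\delta/M)^{1-1/d}\}$, up to a factor polynomial in $d$. For an arbitrary estimate, we compute the largest gain that a rearrangement could achieve by knowing the target. Under a bounded density, ours attains a constant times the power $2-1/d$ of that gain, and this power is again optimal. Similar bounds hold for the shortening of confidence intervals.
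\end{abstract}
\maketitle

\section{Introduction}

Estimates of monotone functions, such as growth charts, production functions and conditional quantiles, often fail to be monotone. Sorting their values is a simple repair \cite{Fou,DNP,DS}. Using the inequality of Lorentz \cite{Lor}, Chernozhukov, Fern\'andez-Val and Galichon \cite{CFG} showed that the repair never increases the $L^p$ error. In one variable, they also showed that an inversion between two regions of measure $\delta$ yields a gain proportional to $\delta$. In several variables they sort along the axes in a chosen order. The error must then be measured under the uniform distribution, and the result depends on the order. Their strict gain requires an inversion that is parallel to an axis and survives the earlier sorts.

In this paper we remove these restrictions and find the multivariate counterpart of the univariate gain. For every design density we construct one rearrangement that improves strictly whenever any rearrangement does. A gain linear in $\delta$ turns out to be impossible when $d\ge2$. The correct order is $\delta^{2-1/d}$ under a given bounded density, and $\delta^2$ in the worst case over all densities. We also compare the gain with that of an oracle who knows the target, with no hypothesis on the estimate.

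The closest earlier result is \cite[Proposition 2]{CFG}. Its weak inequality is restated for rectangles, among results for other shape restrictions, in \cite[Theorem 3]{CCFKL}; we know of no sharper finite-sample bound. Limit theory for rearranged estimators is developed in \cite{AF,DKV}. Iterated rearrangements, and rearrangements defined through level sets, appear in \cite{BPS,BS}. Several of our tools are borrowed. The representation of submodular losses is that of \cite{CSS,Tch}. Our rounding step is a continuous form of Edmonds' greedy algorithm \cite{Edm}, combined with the comparative statics of Topkis \cite{Top}. The dyadic decomposition of the coordinatewise order is used by Stout \cite{Sto} to compute isotonic regressions. A telescoping argument comes from monotonicity testing \cite{DGL,GGLRS,FP}, and one counterexample uses digit reversal, as in range searching \cite{Cha}.

\section{Improving Point Estimates of Multivariate Monotone Functions}

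\subsection{Formulation of the problem}

Let $\X=(0,1]^d$, ordered coordinatewise. Let $\mu$ be a probability measure on $\X$ with density $w$, for example the distribution of the regressors, and let $M\in[1,\infty]$ be an upper bound for $w$. The density may vanish, so its support need not be a rectangle. All sets and functions are Borel. The target $f_0$ is increasing, always meant weakly, and $\hat f$ is any estimate. After rescaling, both take values in $[0,1]$. Equalities, inequalities and inclusions between functions or sets are understood up to $\mu$-null sets.

A set $U$ is an \emph{upper set} if $x\in U$ and $x\le y$ imply $y\in U$. A \emph{rearrangement} is a map $A\mapsto A^*$ from sets to upper sets such that
\[
\mu(A^*)=\mu(A),\qquad A\subset B\ \Rightarrow\ A^*\subset B^*,\qquad U^*=U\ \text{ for upper sets }U.
\]
It acts on functions by
\[
f^*(x)=\sup\bigl\{s\in\mathbb{Q}\cap[0,1):x\in\{f>s\}^*\bigr\},\qquad\sup\emptyset=0,
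\]
so that $\{f^*>s\}=\{f>s\}^*$. Thus $f^*$ is increasing and has the same distribution as $f$. Also $f^*=f$ for increasing $f$, and $f\le g$ implies $f^*\le g^*$. For $d=1$ the only rearrangement is the classical one. For uniform $\mu$, each sequential operator $R_\pi$ of \cite{CFG} is an example.

Let $L$ be a continuous submodular loss on $[0,1]^2$. It determines a finite measure $\Lambda$ by
\begin{equation}\label{Lam}
\Lambda\{[v,v')\times[t,t')\}=L(v',t)+L(v,t')-L(v,t)-L(v',t').
\end{equation}
We denote the total mass of $\Lambda$ by $\lambda$ and assume $\lambda>0$. The main example is $L(v,t)=|v-t|^p$ with $1\le p<\infty$, for which $\lambda=2$. The \emph{gain} of a rearrangement is
\[
G=\int L(\hat f,f_0)\,d\mu-\int L(\hat f^*,f_0)\,d\mu .
\]

We say that $(\hat f,f_0)$ has a \emph{$(\delta,\epsilon)$-inversion}, where $\delta,\epsilon>0$, if there are sets $X$ and $Y$, each of measure at least $\delta$, such that
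\begin{equation}\label{inv}
x\le y,\quad \hat f(x)\ge\hat f(y)+\epsilon,\quad f_0(y)\ge f_0(x)+\epsilon\qquad(x\in X,\ y\in Y).
\end{equation}
Let $\eta$ be the infimum of \eqref{Lam} over $v'\ge v+\epsilon$ and $t'\ge t+\epsilon$. It is positive for $|v-t|^p$ with $p>1$, and it equals $\lambda$ when $\epsilon=1$. For $d=1$, \cite[Proposition 1]{CFG} gives $G\ge\eta\delta$ under this hypothesis. For $d=2$, Section 4 shows that every $R_\pi$ can have $G=0$.

\subsection{The largest possible gain}

For sets $A$ and $B$, define
\[
\kappa(A,B)=\inf_V\bigl[\mu\{(A\setminus B)\setminus V\}+\mu\{(B\setminus A)\cap V\}\bigr],
\]
where $V$ ranges over upper sets. This measures how far an upper set is from being able to contain $A\setminus B$ while avoiding $B\setminus A$. Put
\[
\Gm=\int\kappa(\{\hat f>s\},\{f_0>t\})\,\Lambda(ds,dt).
\]

\begin{proposition}\label{P1}
Let $d\ge1$ and let $w$ be any density.

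1. Every rearrangement satisfies $0\le G\le\Gm$.

2. For each target $f_0$ there is a rearrangement with $G=\Gm$ for all $\hat f$ and $L$.

3. Given finitely many rearrangements and probability weights on them, there is one rearrangement whose gain is at least the weighted average of theirs, for all $\hat f$, $f_0$ and $L$.
\end{proposition}

Part 2 shows that rearrangements exist for every density and identifies $\Gm$ as the gain of an oracle. For $d=1$, it reduces to the classical exact formula for the gain. Part 3 complements \cite[Proposition 2, Part 4]{CFG}, where the functions $R_\pi\hat f$ are averaged. Unlike that average, the combined estimate keeps the distribution of $\hat f$, and the loss need not be convex.

\subsection{The guaranteed gain and its optimality}

From now on $d\ge2$. Write
\[
\beta=1-1/d,\qquad c_d=\{128\,d^2(6d)^{2d}\}^{-1},
\]
and read $M^{-\beta}$ as $0$ when $M=\infty$. The following proposition is our main result.

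\begin{proposition}\label{P2}
For every density $w$ there is a rearrangement, depending only on $\mu$ and equivariant under relabelling of the coordinates, with the following properties for all $\hat f$, $f_0$ and $L$.

1. If $(\hat f,f_0)$ has a $(\delta,\epsilon)$-inversion, then
\begin{equation}\label{main1}
G\ge\eta\left\{\frac{\delta^2}{4}+\frac{\delta^{2-1/d}}{128\,d^2M^{\beta}}\right\}.
\end{equation}

2. With no hypothesis on $\hat f$, we have $G>0$ if and only if $\Gm>0$, and
\begin{equation}\label{main2}
G/\lambda\ge c_d\,M^{-\beta}\,(\Gm/\lambda)^{2-1/d}.
\end{equation}

3. If $\mu$ is uniform, then also $G/\lambda\ge(\Gm/\lambda)^2/(64d)$.
\end{proposition}

Part 1 assumes only the univariate hypothesis, stated for the original estimate. Part 2 covers every pattern of inversions, including many small ones at different scales. Part 3 gives up a little in the exponent in return for a much better constant. The next proposition shows how little room is left.

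\begin{proposition}\label{P3}
In each case below there exist a density, a $\{0,1\}$-valued estimate and a finite family of increasing $\{0,1\}$-valued targets with the stated properties.

1. Let $1\le M<\infty$ and $0<\delta\le(2d)^{-d}$. The density is at most $M$, and each target gives a $(\delta,1)$-inversion and $\Gm=\lambda\delta$. For every rearrangement, some target has
\begin{equation}\label{upper}
G\le\lambda\,\delta\max\{2\delta,\ e\,d\,(\delta/M)^{\beta}\}.
\end{equation}
For $L(v,t)=|v-t|$, the same bound holds for every estimate whose $L^1$ error is at most that of $\hat f$ for all increasing targets.

2. Let $d\ge4$ and let $b\ge2$ be an integer. Each target has $\Gm\ge\lambda/(2e)$, but for every rearrangement some target has $G\le\Gm/b$.

3. The density is uniform and each target has $\Gm=\lambda/4$, but for every rearrangement some target has $G\le\Gm/\sqrt d$.
\end{proposition}

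The bounds \eqref{main1} and \eqref{upper} differ by a factor of at most $128e\,d^3$, uniformly in $\delta$ and $M$. Taking $M=1$ shows that the exponent $2-1/d$ in \eqref{main1} and \eqref{main2} cannot be lowered. By Part 2, when $d\ge4$ no inequality such as \eqref{main2} holds uniformly over all densities, whatever the exponent. By Part 3, the constants in Parts 2 and 3 of Proposition \ref{P2} must decrease with $d$.

\subsection{Discussion}

The construction has two stages. The first sorts a level set in a random way, for instance along two random axis-parallel segments, and records the probability that each point ends up in the set. The second rounds this probability to an upper set by moving mass upward. Rounding loses no gain, for any target. The exponent arises because the cube contains about $\delta^{-\beta}$ mutually incomparable regions of volume $\delta$. A misplaced mass $\delta$ may belong in any one of them, and the procedure does not know which.

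When the axis-parallel hypothesis of \cite[Proposition 2, Part 3]{CFG} holds, its bound for the particular operator $R_\pi$ can exceed ours. For uniform $\mu$, Part 3 of Proposition \ref{P1} keeps a fraction $1-\theta$ of that gain together with a fraction $\theta$ of all our bounds, for any $\theta\in(0,1)$.

Isotonization can gain more than \eqref{upper} under squared loss, because it shrinks the distribution of the estimate. Under absolute loss it obeys \eqref{upper}, like every other procedure that never does harm. A procedure that never does harm for any submodular loss must preserve the distribution, as the losses $\pm\varphi(v)$ show.

We have not found the best constants. In particular, $c_d$ is probably far too small. We also do not know whether Part 2 of Proposition \ref{P3} holds for $d=2$ or $3$.

\section{Improving Interval Estimates of Multivariate Monotone Functions}

Let $[\ell,u]$ be a simultaneous confidence interval with end-point functions $0\le\ell\le u\le1$. As in \cite[Section 3]{CFG}, we rearrange both end-points.

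\begin{proposition}\label{P4}
Use the rearrangement of Proposition \ref{P2}, and let $L(v,t)=|v-t|^p$ with $1\le p<\infty$.

1. The functions $\ell^*\le u^*$ are increasing, and $\ell\le f\le u$ implies $\ell^*\le f^*\le u^*$. Hence the probability of covering an increasing target does not fall.

2. The reduction in length satisfies
\[
\int|u-\ell|^p\,d\mu-\int|u^*-\ell^*|^p\,d\mu\ge\frac{c_d}{M^{\beta}}\int\kappa(\{\ell>s\},\{u>t\})^{2-1/d}\,\Lambda(ds,dt),
\]
and also the same inequality with $\ell$ and $u$ interchanged.

3. If $(\ell,u)$ or $(u,\ell)$ satisfies \eqref{inv} in place of $(\hat f,f_0)$, with $\mu(X),\mu(Y)\ge\delta$, then the reduction is at least the right side of \eqref{main1}.
\end{proposition}

Coverage here is $\mu$-almost everywhere. Write $x\ll y$ if $x_i<y_i$ for all $i$. If $w>0$, replacing an increasing function $g$ by $x\mapsto\sup_{y\ll x}g(y)$ turns almost-everywhere inequalities into pointwise ones. This gives coverage at every point for continuous targets.

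\section{An Illustration}

Let $d=2$ and let $\mu$ be uniform. Divide the square into nine equal cells $Q_{ij}$, and put $V=Q_{23}\cup Q_{32}\cup Q_{33}$. Let $\hat f$ be the indicator of $V\cup Q_{11}$ and $f_0$ the indicator of $V\cup Q_{22}$. This is a $(1/9,1)$-inversion, and $\int|\hat f-f_0|^p\,d\mu=2/9$.

The two sequential rearrangements give the indicators of $V\cup Q_{31}$ and $V\cup Q_{13}$. Both have gain zero for every $p$, and their average has gain zero for $p=1$. The oracle removes the whole error. The rearrangement of Proposition \ref{P2} gains at least $1/162$ for every $p$, and it also gains strictly if $Q_{22}$ is replaced in the target by $Q_{31}$ or $Q_{13}$.

\appendix
\section{Proofs of Propositions}

\subsection*{Preliminaries}

By \eqref{Lam},
\[
L(v,t)=L(v,0)+L(0,t)-L(0,0)-\Lambda\{[0,v)\times[0,t)\}.
\]
For a rearrangement, put $\Gamma(A,B)=\mu(A^*\cap B^*)-\mu(A\cap B)$. Distributions are preserved, so Fubini's theorem gives
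\begin{equation}\label{cake}
\int L(f,g)\,d\mu-\int L(f^*,g^*)\,d\mu=\int\Gamma(\{f>s\},\{g>t\})\,\Lambda(ds,dt).
\end{equation}
It is therefore enough to work with sets. The integrands involving $\kappa$ are measurable because, by separability of $L^1(\mu)$, the infimum may be taken over a fixed countable family.

We use repeatedly that \emph{a set containing no pair $x\ll y$ is null}. Indeed, such a set meets each line parallel to the main diagonal at most once.

Let $\D$ be the set of functions from $\X$ to $[0,1]$. A \emph{priority} is an increasing $h\in\D$ with $h(x)<h(y)$ whenever $x\ll y$. Its level sets are null.

\begin{lemma}\label{round}
For each priority $h$ there is a map $\Phi$ from $\D$ to upper sets such that $\rho\le\rho'$ implies $\Phi\rho\subset\Phi\rho'$, $\mu(\Phi\rho)=\int\rho\,d\mu$, and $\Phi1_U=U$ for upper sets $U$. Moreover, for $t\in[0,1]$,
\begin{equation}\label{greedy}
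\mu(\Phi\rho\cap\{h>t\})=\inf_V\Bigl[\int_{V^c}\rho\,d\mu+\mu(V\cap\{h>t\})\Bigr],
\end{equation}
where $V$ ranges over upper sets.
\end{lemma}

\begin{proof}
For bounded $\psi$, consider maximizing $\nu(V)=\int_V\psi\,d\mu$ over upper sets. Since $\nu(V\cup V')+\nu(V\cap V')=\nu(V)+\nu(V')$, the shortfall from the supremum is subadditive under unions. If $V_n$ has shortfall at most $2^{-n}$, then $\limsup V_n$ is a maximizer. Maximizers are closed under countable unions, so there is a largest one, $V(\psi)$.

If $\psi\le\psi'$, then $V(\psi)\subset V(\psi')$. To see this, call the two sets $V$ and $V'$. Then
\[
\int_{V\setminus V'}\psi'\,d\mu\ge\int_{V\setminus V'}\psi\,d\mu=\nu(V)-\nu(V\cap V')\ge0,
\]
so $V\cup V'$ is a maximizer for $\psi'$.

For rational $t\in[0,1]$ let $V_t=V(\rho-1\{h>t\})$. These sets increase with $t$, and $V_1=\X$. Taking countable unions, we may assume that both statements hold pointwise. Define
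\[
g(x)=\inf\{t:x\in V_t\},\qquad\Phi\rho=\{h>g\}.
\]
The function $g$ is decreasing, so $\Phi\rho$ is an upper set. By the previous paragraph, $\Phi\rho$ increases with $\rho$. The set $\{g=h\}$ contains no pair $x\ll y$ and is null.

Let $r(t)$ denote the right side of \eqref{greedy}; the set $V_t$ attains it. For rational $s<t$ put $D=\{s<h\le t\}$. Using $V_s$ as a competitor at $t$, and $V_t$ as a competitor at $s$, gives
\[
\mu(V_s\cap D)\le r(s)-r(t)\le\mu(V_t\cap D).
\]
Also $V_s\cap D\subset\Phi\rho\cap D\subset V_t\cap D$, and $|g-h|\le t-s$ on $(V_t\setminus V_s)\cap D$. Sum over a rational partition of $[t,1]$ with mesh at most $\tau$, and use $r(1)=0$. We obtain
\[
|\mu(\Phi\rho\cap\{h>t\})-r(t)|\le\mu(|g-h|\le\tau),
\]
and the right side tends to $0$ with $\tau$. This proves \eqref{greedy} for rational $t$, and for all $t$ by continuity.

At $t=0$ the infimum equals $\int\rho\,d\mu$, since $\rho\le1$. Finally, if $\rho=1_U$, then $\rho-1\{h>t\}\ge0$ on $U$, so $U\subset V_t$ for all $t$. Hence $U\subset\Phi1_U$, and the two sets have the same measure.
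\end{proof}

A \emph{sorting rule} is a map $S$ from sets to $\D$ such that $\int S(A)\,d\mu=\mu(A)$, $A\subset B$ implies $S(A)\le S(B)$, and $S(U)=1_U$ for upper sets $U$. Put
\[
\Gamma_S(A,B)=\int\min\{S(A),S(B)\}\,d\mu-\mu(A\cap B).
\]
This is nonnegative, because the minimum is at least $S(A\cap B)$. A countable mixture $S=\sum p_kS_k$ of sorting rules is a sorting rule, and $\Gamma_S\ge\sum p_k\Gamma_{S_k}$.

\begin{lemma}\label{pure}
Let $S$ be a sorting rule, and let $\Phi$ correspond to $h(x)=d^{-1}\sum_ix_i$. Then $A^*=\Phi S(A)$ defines a rearrangement with $\Gamma\ge\Gamma_S$.
\end{lemma}

\begin{proof}
The three defining properties follow from Lemma \ref{round}. Moreover, $A^*\cap B^*$ contains $\Phi\min\{S(A),S(B)\}$, whose measure is $\int\min\{S(A),S(B)\}\,d\mu$.
\end{proof}

\subsection*{Proof of Proposition \ref{P1}}

Proof of Part 1. Every rearrangement gives a sorting rule $A\mapsto1_{A^*}$, so $\Gamma\ge0$. In particular, $\mu(A^*\setminus V)\le\mu(A\setminus V)$ for upper sets $V$. For upper sets $U$ and $V$ we get
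\[
\mu(A^*\cap U)\le\mu(A\setminus V)+\mu(U\cap V).
\]
Splitting off $A\cap U$ shows that
\begin{equation}\label{cut}
\inf_V\{\mu(A\setminus V)+\mu(U\cap V)\}=\mu(A\cap U)+\kappa(A,U).
\end{equation}
Thus $\Gamma(A,U)\le\kappa(A,U)$, and \eqref{cake} gives the claim. \qed

Proof of Part 2. Let $h(x)$ be the Lebesgue measure of the set of $y$ such that $(f_0(y),\sum_iy_i)$ is lexicographically at most $(f_0(x),\sum_ix_i)$. This function is increasing. If $x\ll x'$, every point strictly between them counts for $x'$ and not for $x$, so $h$ is a priority. If $\tau$ is the Lebesgue measure of $\{f_0\le t\}$, then $\{f_0>t\}$ and $\{h>\tau\}$ differ only within the null set $\{h=\tau\}$. Put $A^*=\Phi1_A$ for this priority. By \eqref{greedy} and \eqref{cut}, $\Gamma(A,U)=\kappa(A,U)$ for every $U=\{f_0>t\}$. \qed

Proof of Part 3. Apply Lemma \ref{pure} to the mixture of the corresponding sorting rules, and use \eqref{cake}. \qed

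\subsection*{Proof of Proposition \ref{P2}}

We construct four sorting rules and apply Lemma \ref{pure} to their average. Call $(X,Y)$ a \emph{block} for $(A,B)$ if $X\subset A\setminus B$, $Y\subset B\setminus A$, and $x\le y$ for all $x\in X$ and $y\in Y$.

The first rules have a common form. Let $\gamma_1,\gamma_2$ be independent random finite measures, each with mean $\mu$. For each realization, assign to $A$ two sets $A_1,A_2$ that increase with $A$ and satisfy
\[
\gamma_1(A_1)+\gamma_2(A_2)=\gamma_1(A)+\gamma_2(A).
\]
Suppose that $A_i=A$ up to $\gamma_i$-null sets when $A$ is an upper set, and that the assignment ignores sets null for both measures. Then the $\mu$-density $S(A)$ of $\frac12E(\gamma_1|_{A_1}+\gamma_2|_{A_2})$ defines a sorting rule, and
\begin{equation}\label{local}
\Gamma_S(A,B)\ge\tfrac12E\Delta,\qquad\Delta=\sum_{i=1}^2\{\gamma_i(A_i\cap B_i)-\gamma_i(A\cap B)\}\ge0.
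\end{equation}
The same construction can be carried out within a box $Q$, with $\mu$ restricted to $Q$.

\medskip
\noindent\emph{Step 1: two points.} Let $\gamma_1,\gamma_2$ be unit masses at independent points drawn from $\mu$. If the points are comparable and only the lower one belongs to $A$, transfer its membership to the upper one. Otherwise do nothing. Call the resulting rule $S_1$. For a block $(X,Y)$, we have $\Delta=1$ when one point is in $X$ and the other in $Y$. Hence
\begin{equation}\label{S1}
\Gamma_{S_1}(A,B)\ge\mu(X)\mu(Y).
\end{equation}

\medskip
\noindent\emph{Step 2: two segments.} Fix a box $Q$ of volume $|Q|$. Choose an axis and a point of $Q$ uniformly at random, and let $I$ be the segment of $Q$ through that point parallel to that axis. Let $\gamma(C)$ be $|Q|$ times the average of $w1_C$ over $I$. Then $\gamma$ is atomless and almost surely finite, and its mean is $\mu|_Q$. Take independent copies $(I_1,\gamma_1)$ and $(I_2,\gamma_2)$, and define
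\[
m(A)=\inf_V\{\gamma_1(A\setminus V)+\gamma_2(V\setminus A)\}
\]
over upper sets $V$. It suffices to use the empty set and the orthants above points of $I_1$ with rational parameter, so $m(A)$ is measurable. The choices $V=\emptyset$ and $V=\X$ give $0\le m(A)\le\min\{\gamma_1(A),\gamma_2(A^c)\}$.

Let $A_1$ and $A_2$ be the terminal subsegments of $I_1$ and $I_2$ with masses
\[
\gamma_1(A_1)=\gamma_1(A)-m(A)/2,\qquad\gamma_2(A_2)=\gamma_2(A)+m(A)/2.
\]
Both masses increase with each of the traces $A\cap I_1$ and $A\cap I_2$, because
\begin{align*}
\gamma_1(A)-m(A)&=\sup_V\{\gamma_1(A\cap V)-\gamma_2(V\setminus A)\},\\
\gamma_2(A)+m(A)&=\inf_V\{\gamma_1(A\setminus V)+\gamma_2(V\cup A)\}.
\end{align*}
For an upper set, $m=0$ and nothing changes. We thus obtain a sorting rule $T_Q$ on $Q$.

Let $(X,Y)$ be a block in $Q$, and put $a=\min\{\gamma_1(X),\gamma_2(Y)\}$. We claim that $\Delta\ge a/2$. Choose $X'\subset X\cap I_1$ and $Y'\subset Y\cap I_2$ with $\gamma_1(X')=\gamma_2(Y')=a$, and put $C=A\cap B$. Shrink the two traces of $A$ to those of $C\cup X'$ and $C$, and the two traces of $B$ to those of $C$ and $C\cup Y'$. This can only decrease $\Delta$.

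For each $V$, the expression defining $m(A)$ now exceeds the one defining $m(B)$ by $\gamma_1(X'\setminus V)+\gamma_2(Y'\cap V)$. An upper set either misses $X'$ or contains $Y'$, so this excess lies in $[a,2a]$. Hence $a\le m(A)-m(B)\le2a$. The upper bound shows that the smaller terminal subsegment is $B_1$ on $I_1$ and $A_2$ on $I_2$. Their masses are $\gamma_1(C)-m(B)/2$ and $\gamma_2(C)+m(A)/2$. Therefore $\Delta=\{m(A)-m(B)\}/2\ge a/2$, as claimed.

Next suppose that $M<\infty$ and $\mu(X)=\mu(Y)=\delta>0$, and put $r=\delta^{1/d}(2M|Q|)^\beta$. We show that
\begin{equation}\label{LW}
E\min\{\gamma(X),r\}\ge\delta/(2d).
\end{equation}
Map $Q$ affinely onto the unit cube, and let $g$ be the image of $|Q|w1_X$. Then $\int g=\delta$ and $g\le M|Q|$. Put $\xi_i=\int g\,dx_i$ and $H=\{\min_i\xi_i>r\}$. The projection of $H$ along each axis lies in a set of $(d-1)$-dimensional volume at most $\delta/r$. The Loomis--Whitney inequality \cite{LW} bounds $|H|^{d-1}$ by the product of these $d$ volumes. Thus $|H|\le(\delta/r)^{1/\beta}=\delta/(2M|Q|)$ and $\int_Hg\le\delta/2$. It follows that
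\[
\frac\delta2\le\sum_i\int g\,1\{\xi_i\le r\}=\sum_i\int\xi_i\,1\{\xi_i\le r\}\le d\,E\min\{\gamma(X),r\},
\]
which is \eqref{LW}. The same bound holds for $Y$.

Since $a\ge\min\{\gamma_1(X),r\}\min\{\gamma_2(Y),r\}/r$, independence gives $Ea\ge\delta^2/(4d^2r)$. By \eqref{local} and $2^\beta\le2$,
\begin{equation}\label{S2}
\Gamma_{T_Q}(A\cap Q,B\cap Q)\ge\frac{\delta^{1+\beta}}{32\,d^2(M|Q|)^\beta}.
\end{equation}
By passing to subsets, this holds whenever $\mu(X),\mu(Y)\ge\delta$. Put $S_2=T_\X$.

\medskip
\noindent\emph{Step 3: all dyadic shapes.} For $k\in\{0,1,\dots\}^d$ write $|k|=\sum_ik_i$ and $\|k\|=\max_ik_i$. The cells of shape $k$ are the products of left-open dyadic intervals of lengths $2^{-k_1},\dots,2^{-k_d}$. Let $T_k$ apply $T_Q$ in each cell $Q$ of shape $k$. Define
\[
S_3=\sum_kp_kT_k,\qquad p_k=Z^{-1}2^{-\beta\|k\|/(1+\beta)},
\]
where $Z\ge1$ normalizes the weights. Since $\beta/(1+\beta)\ge1/3$ and $\|k\|\ge|k|/d$,
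\[
Z\le(1-2^{-1/(3d)})^{-d}\le(6d)^d.
\]

For a cell $Q$, let $Q^-$ be the product of the lower halves of its sides, and $Q^+$ the product of the upper halves. Every pair $x\ll y$ belongs to $Q^-\times Q^+$ for exactly one cell $Q$: in each coordinate, take the smallest dyadic interval containing $x_i$ and $y_i$. Call the shape of this cell the type of the pair.

Start with $X=A\setminus B$ and $Y=B\setminus A$, and go through the shapes in order of nondecreasing $|k|$. In each cell $Q$ of the current shape, compare the current sets $X\cap Q^-$ and $Y\cap Q^+$. Delete one of smaller measure entirely, even if it is null, and call its measure $m_Q$. These two sets form a block with both measures at least $m_Q$. After shape $k$ has been treated, $X\times Y$ contains no pair of type $k$. Let $m_k$ be the sum of $m_Q$ over cells of shape $k$.

The sets $X_\infty,Y_\infty$ left at the end contain no pair $x\ll y$ with $x\in X_\infty$ and $y\in Y_\infty$. Hence the relatively open upper set
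\[
V=\{y:x\ll y\text{ for some }x\in X_\infty\}
\]
misses $Y_\infty$. The set $X_\infty\setminus V$ contains no pair $x\ll x'$ and is null. Consequently
\begin{equation}\label{cover}
\kappa(A,B)\le\sum_km_k.
\end{equation}
In particular, if $\kappa(A,B)>0$, there is a block of positive measure, and \eqref{S1} gives $\Gamma_{S_1}(A,B)>0$.

Few cells of a given shape contribute to \eqref{cover}. Suppose that two cells $Q,Q'$ of shape $k$ differ only in coordinate $i$, that $Q$ is the lower one, and that $m_Q,m_{Q'}>0$. Just before shape $k$ is treated, there are points $x\in X\cap Q^-$ and $y\in Y\cap(Q')^+$. Then $x\ll y$, and the type of this pair agrees with $k$ except that its $i$th entry is smaller. That type has already been treated, a contradiction. So each row of cells in direction $i$ has at most one cell with $m_Q>0$. Choosing $i$ with $k_i=\|k\|$, we see that these cells have total volume at most $2^{-\|k\|}$.

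Summing \eqref{S2} over these cells and using convexity gives
\[
\Gamma_{T_k}(A,B)\ge\frac{2^{\beta\|k\|}m_k^{1+\beta}}{32\,d^2M^\beta}.
\]
Since $2^{\beta\|k\|}=(Zp_k)^{-1-\beta}$, Jensen's inequality and \eqref{cover} yield
\begin{equation}\label{S3}
\Gamma_{S_3}(A,B)\ge\frac{\sum_kp_k(m_k/p_k)^{1+\beta}}{32\,d^2M^\beta Z^{1+\beta}}\ge\frac{4c_d}{M^{\beta}}\,\kappa(A,B)^{1+\beta}.
\end{equation}

\medskip
\noindent\emph{Step 4: isotonize, then sort.} If $\mu$ is not uniform, put $S_4=S_1$. Suppose that it is uniform. Let $\rho$ be the $L^2$ projection of $1_A$ onto the increasing functions. This projection preserves order, fixes increasing functions, and satisfies $\int(\rho-1_A)\varphi(\rho)\,d\mu=0$ for bounded Borel $\varphi$; see \cite{Bru} and \cite[Chapter 7]{BBBB}. Thus $A\mapsto\rho$ is a sorting rule, and so is
\[
S_4(A)=\frac1d\sum_i1\Bigl\{x_i>1-\int\rho\,dx_i\Bigr\}.
\]

Let $U$ be an upper set with $\kappa=\kappa(A,U)>0$. Put $\theta=\kappa/4$ and
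\[
V_1=\{\rho>\theta\},\qquad V_2=\{\rho\ge1-\theta\},\qquad W=V_1\setminus V_2.
\]
Let $n_i$ be the average, over the segments $I$ of $\X$ parallel to axis $i$, of the smaller of the lengths of $I\cap W\setminus U$ and $I\cap W\cap U$. Sorting $\rho$ on $I$ raises its integral over $I\cap U$ by $\min\{\int_{I\setminus U}\rho,\int_{I\cap U}(1-\rho)\}$. Since $\int_U\rho\,d\mu\ge\mu(A\cap U)$ and $\theta<\rho<1-\theta$ on $W$,
\[
\Gamma_{S_4}(A,U)\ge\frac\theta d\sum_in_i.
\]

Put $F=V_2\cup(W\setminus U)$, and let $R_i$ sort sets along axis $i$. Each segment passes through $V_1^c$, $W\setminus U$, $W\cap U$ and $V_2$ in this order, so $\mu(F\triangle R_iF)=2n_i$. The set $V=R_1\cdots R_dF$ is an upper set, and each $R_i$ contracts the measure of symmetric differences \cite{CFG}. Telescoping gives $\mu(F\triangle V)\le2\sum_in_i$.

Furthermore, $(A\setminus U)\setminus F\subset A\setminus V_1$, which has measure $\int_{V_1^c}\rho\,d\mu\le\theta$. Likewise $(U\setminus A)\cap F\subset V_2\setminus A$, which has measure $\int_{V_2}(1-\rho)\,d\mu\le\theta$. Using $V$ in the definition of $\kappa$ gives $\kappa\le2\theta+2\sum_in_i$. Thus $\sum_in_i\ge\kappa/4$, and
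\begin{equation}\label{S4}
\Gamma_{S_4}(A,U)\ge\kappa(A,U)^2/(16d).
\end{equation}

\medskip
Now apply Lemma \ref{pure} to $S=(S_1+S_2+S_3+S_4)/4$. All the ingredients treat the coordinates symmetrically and depend only on $\mu$. The resulting rearrangement satisfies $\Gamma\ge\frac14\sum_j\Gamma_{S_j}$.

Proof of Part 1. Under \eqref{inv}, the rectangle
\[
\Bigl[\sup_Y\hat f,\ \inf_X\hat f\Bigr)\times\Bigl[\sup_Xf_0,\ \inf_Yf_0\Bigr)
\]
has sides of length at least $\epsilon$, and hence $\Lambda$-measure at least $\eta$. For each $(s,t)$ in it, $(X,Y)$ is a block for $(\{\hat f>s\},\{f_0>t\})$. Insert \eqref{S1} and \eqref{S2}, with $Q=\X$, into \eqref{cake}. \qed

Proof of Part 2. By Step 3, $\Gamma>0$ whenever $\kappa>0$, so $\Gm>0$ implies $G>0$. The converse is Part 1 of Proposition \ref{P1}. For \eqref{main2}, insert \eqref{S3} into \eqref{cake} and apply Jensen's inequality to $\Lambda/\lambda$. \qed

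Proof of Part 3. Argue in the same way with \eqref{S4}. \qed

\subsection*{Proof of Proposition \ref{P3}}

For $\hat f=1_A$ and $f_0=1_U$, we have $G=\lambda\Gamma(A,U)$ and $\Gm=\lambda\kappa(A,U)$.

Proof of Part 1. Put $n=\lfloor(M/\delta)^{1/d}\rfloor$, and divide $\X$ into equal left-open cubes $Q_a$, $a\in\{1,\dots,n\}^d$. On $\{2,\dots,n\}^d$ the sum $|a|$ takes at most $d(n-1)$ values. Some value $m$ is therefore taken by $N_0\ge(n-1)^{d-1}/d$ indices. Since $(M/\delta)^{1/d}\ge2d$, we have $n-1\ge(1-1/d)(M/\delta)^{1/d}$, and so $N_0\ge(M/\delta)^\beta/(ed)$. Select $N=\min\{N_0,\lfloor1/\delta\rfloor-1\}$ of these cubes. Then
\[
1/N\le\max\{2\delta,\ e\,d\,(\delta/M)^\beta\}.
\]

If $\delta\le n^{-d}$, let $\mu$ be uniform. Otherwise, spread mass $\delta$ uniformly on each selected cube and on $Q_{(1,\dots,1)}$, and spread the remaining mass uniformly on the rest of $\X$. The density is $\delta n^d\le M$ on these cubes and at most $1$ elsewhere.

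Choose $X\subset Q_{(1,\dots,1)}$ with $\mu(X)=\delta$. Put $V=\bigcup_{|a|>m}Q_a$ and $A=V\cup X$, and let $U_a=V\cup Q_a$ for each selected cube. Each $U_a$ is an upper set, and $(X,Q_a)$ is a block for $(A,U_a)$. Thus there is a $(\delta,1)$-inversion, and $\kappa(A,U_a)=\delta$. Any rearrangement has $A^*\supset V$ and $\mu(A^*\setminus V)=\delta$. Hence $\Gamma(A,U_a)=\mu(A^*\cap Q_a)\le\delta/N$ for some $a$.

Now let $\sigma$ be any estimate whose $L^1$ error is at most that of $1_A$ for all increasing targets. Truncation to $[0,1]$ only reduces the errors, so assume $\sigma\in\D$. For an upper set $U$,
\[
\int|\sigma-1_U|\,d\mu=\int\sigma\,d\mu+\mu(U)-2\int_U\sigma\,d\mu.
\]
The choices $U=\emptyset$ and $U=\X$ force $\int\sigma\,d\mu=\mu(A)$. The choice $U=V$ then forces $\sigma=1$ on $V$. The gain for $U_a$ is $2\int_{Q_a}\sigma\,d\mu$, which is at most $2\delta/N$ for some $a$. \qed

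Proof of Part 2. A \emph{word} is an element of $\{0,\dots,b-1\}^b$. A \emph{line} is a set of $b$ words that agree outside one position. There are $b^b$ words and $b^b$ lines. Let $P(z)$ and $P'(z)$ be the integers obtained by reading the word $z$ in base $b$, forward and backward. Put
\[
c(z)=(P(z),-P(z),P'(z),-P'(z)),
\]
and repeat the first coordinate if $d>4$. For a line $J$, let $c(J)$ be the coordinatewise minimum of $c(z)$ over $z\in J$, with $1/2$ subtracted from every coordinate.

If $c(J)\le c(z)$, then $P(z)$ lies between the extreme values of $P$ on $J$. So $z$ agrees with $J$ before the free position, and by the same argument for $P'$ it agrees after that position. Thus $c(J)\le c(z)$ if and only if $z\in J$. Also $c(z)\le c(z')$ forces $z=z'$. By transitivity, there are no other comparisons between distinct words or lines.

Centre a closed cube of side $1/4$ at each of these points. All centres have half-integer or integer coordinates. So if $z\in J$, the cube of $J$ lies wholly below the cube of $z$, and there are no other comparisons between different cubes. Rescale the configuration into $\X$, and give the cubes equal masses, uniformly spread. Let $A$ be the union of the cubes of lines, so that $\mu(A)=1/2$.

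For a word $s$, take the cubes of the words that agree with $s$ in some position, and the cubes of the lines that agree with $s$ in some non-free position. Let $U_s$ be the upper set they generate. It meets no other cube. Put $\theta=(1-1/b)^{b-1}\ge1/e$. A fraction $\theta$ of the lines lies outside $U_s$. Each such line contains exactly one word in $U_s$, and that word determines the line. For each of these disjoint pairs of cubes, an upper set misses the lower cube or contains the upper one. Hence $\kappa(A,U_s)\ge\theta/2$.

For uniformly random $s$, a given line lies in $U_s$ with probability $1-\theta$, and a given word with probability $1-\theta+\theta/b$. Since $\mu(A^*)=\mu(A)$, the average of $\Gamma(A,U_s)$ over $s$ is $(\theta/b)\mu(A^*\setminus A)\le\theta/(2b)$. \qed

Proof of Part 3. Let $A$ be the set of points with an even number of coordinates above $1/2$, and let $U_j=\{x_j>1/2\}$. Adding $1/2$ to coordinate $j$ maps $A\setminus U_j$ onto $U_j\setminus A$, so $\kappa(A,U_j)=1/4$. The function $\xi=\sum_j(1_{U_j}-1/2)$ has mean $0$ and variance $d/4$. Therefore
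\[
\sum_j\Gamma(A,U_j)=\int_{A^*}\xi\,d\mu\le\frac12\int|\xi|\,d\mu\le\frac{\sqrt d}4,
\]
and some $j$ has $\Gamma(A,U_j)\le1/(4\sqrt d)$. \qed

\subsection*{Proof of Proposition \ref{P4}}

Part 1 holds because rearrangements preserve order and fix increasing functions. The bounds \eqref{S1}, \eqref{S2} and \eqref{S3} were proved for arbitrary sets $A$ and $B$, and $\Gamma$ is symmetric. Part 2 therefore follows from \eqref{cake} and \eqref{S3}. Part 3 follows from the proof of Part 1 of Proposition \ref{P2}, which did not use the monotonicity of $f_0$. \qed

\begin{thebibliography}{99}
\bibitem{AF} D. Anevski and A.-L. Foug\`eres (2019). Limit properties of the monotone rearrangement for density and regression function estimation. \emph{Bernoulli} 25.
\bibitem{BBBB} R. E. Barlow, D. J. Bartholomew, J. M. Bremner and H. D. Brunk (1972). \emph{Statistical Inference under Order Restrictions}. Wiley.
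\bibitem{BPS} S. Barza, L.-E. Persson and J. Soria. Multidimensional rearrangement and Lorentz spaces. arXiv:math/0110118.
\bibitem{BS} S. Boza and J. Soria. Rearrangement transformations on general measure spaces. arXiv:0709.0648.
\bibitem{Bru} H. D. Brunk (1965). Conditional expectation given a $\sigma$-lattice and applications. \emph{Ann. Math. Statist.} 36.
\bibitem{CSS} S. Cambanis, G. Simons and W. Stout (1976). Inequalities for $Ek(X,Y)$ when the marginals are fixed. \emph{Z. Wahrsch. Verw. Gebiete} 36.
\bibitem{Cha} B. Chazelle (1990). Lower bounds for orthogonal range searching: I. The reporting case. \emph{J. ACM} 37.
\bibitem{CCFKL} X. Chen, V. Chernozhukov, I. Fern\'andez-Val, S. Kostyshak and Y. Luo. Shape-enforcing operators for generic point and interval estimators of functions. arXiv:1809.01038.
\bibitem{CFG} V. Chernozhukov, I. Fern\'andez-Val and A. Galichon (2009). Improving point and interval estimators of monotone functions by rearrangement. \emph{Biometrika} 96. arXiv:0806.4730.
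\bibitem{DKV} H. Dette, M. Kroll and S. Volgushev (2026). Limiting properties of monotone rearrangements of estimators when the truth is flat. arXiv:2608.25811.
\bibitem{DNP} H. Dette, N. Neumeyer and K. F. Pilz (2006). A simple nonparametric estimator of a strictly monotone regression function. \emph{Bernoulli} 12.
\bibitem{DS} H. Dette and R. Scheder (2006). Strictly monotone and smooth nonparametric regression for two or more variables. \emph{Canad. J. Statist.} 34.
\bibitem{DGL} Y. Dodis, O. Goldreich, E. Lehman, S. Raskhodnikova, D. Ron and A. Samorodnitsky (1999). Improved testing algorithms for monotonicity. \emph{Proc. RANDOM}.
\bibitem{Edm} J. Edmonds (1970). Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}. Gordon and Breach.
\bibitem{FP} R. Ferreira Pinto Jr. (2023). Directed Poincar\'e inequalities and $L^1$ monotonicity testing of Lipschitz functions. arXiv:2307.02193.
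\bibitem{Fou} A.-L. Foug\`eres (1997). Estimation de densit\'es unimodales. \emph{Canad. J. Statist.} 25.
\bibitem{GGLRS} O. Goldreich, S. Goldwasser, E. Lehman, D. Ron and A. Samorodnitsky (2000). Testing monotonicity. \emph{Combinatorica} 20.
\bibitem{LW} L. H. Loomis and H. Whitney (1949). An inequality related to the isoperimetric inequality. \emph{Bull. Amer. Math. Soc.} 55.
\bibitem{Lor} G. G. Lorentz (1953). An inequality for rearrangements. \emph{Amer. Math. Monthly} 60.
\bibitem{Sto} Q. F. Stout (2015). Isotonic regression for multiple independent variables. \emph{Algorithmica} 71.
\bibitem{Tch} A. H. Tchen (1980). Inequalities for distributions with given marginals. \emph{Ann. Probab.} 8.
\bibitem{Top} D. M. Topkis (1978). Minimizing a submodular function on a lattice. \emph{Oper. Res.} 26.
\end{thebibliography}

\end{document}
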